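\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\title[Full runner removal: a short proof]{A short proof of the full runner removal theorem for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\begin{abstract}
We consider the $v$-decomposition numbers of the Ariki-Koike algebras, that is, the canonical basis coefficients of a higher level Fock space for $U_v(\widehat{\mathfrak{sl}}_e)$. Dell'Arciprete's full runner removal theorem says that, for $e$-multiregular multipartitions, they are unchanged when a sufficiently long runner of beads is inserted in each component of the abacus display. We give a short proof, under a weaker condition on the differences between the lengths of the runners. The idea is to move the new runner across the abacus, so that it never separates the two runners on which an induction operator acts.
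\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{S}_n$ be the symmetric group on $n$ letters. The Ariki-Koike algebra $\mathcal{H}_{r,n}$ of \cite{AK94} deforms the group algebra of $C_r\wr\mathfrak{S}_n$, and for $r=1$ it is the Iwahori-Hecke algebra of $\mathfrak{S}_n$. Its Specht modules are labelled by the $r$-multipartitions of $n$, and their composition multiplicities are its \textit{decomposition numbers}. Suppose that the ground field is $\mathbb{C}$, that the deformation parameter $q$ has finite order $e\geq2$, and that the cyclotomic parameters are $q^{s_1},\dots,q^{s_r}$. By Ariki's theorem \cite{A96}, the decomposition numbers are then obtained by putting $v=1$ in the canonical basis coefficients $d^{\bm s}_{\bm\la\bm\mu}(v)$ of a Fock space for $U_v(\widehat{\mathfrak{sl}}_e)$.

Runner removal theorems compare these polynomials for $e$ and $e+1$. For $r=1$, James and Mathas \cite{JM02} treated the insertion of an empty runner in the abacus display, and Fayers \cite{Fay07} the insertion of a full one. The extensions to arbitrary $r$ are due to Dell'Arciprete \cite{Del23} for full runners, and to Dell'Arciprete and Putignano \cite{DP25} for empty ones. Recently Qin \cite{Qin26} has partially categorified runner addition by subdivision of KLR algebras. For the equalities in higher level that paper refers to \cite{Del23,DP25}, and we know of no other proof of the theorem of \cite{Del23}.

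We give a short proof of that theorem in the following form. Here $\bm\la^{+\bm k}$ is obtained from $\bm\la$ by inserting one runner in each component, the tuple $\bm k=(k^{(1)},\dots,k^{(r)})$ measures the lengths of the new runners, and $\bm s^+$ is the resulting multicharge modulo $e+1$ (see Subsection \ref{ssec:def}).

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $\bm\mu$ be an $e$-multiregular $r$-multipartition. Suppose that $s_j+k^{(j)}$ modulo $e$ does not depend on $j$ and that, with $k^{(0)}=0$,
\begin{equation}\label{hyp}
k^{(j)}-k^{(j-1)}\geq\mu^{(j)}_1\qquad\text{for }1\leq j\leq r.
\end{equation}
Then $d^{\bm s}_{\bm\la\bm\mu}(v)=d^{\bm s^+}_{\bm\la^{+\bm k}\bm\mu^{+\bm k}}(v)$ for every $r$-multipartition $\bm\la$.
\end{thm}

In \cite[Theorem 4.27]{Del23} the conditions on the non-negative integers $k^{(j)}$ are
\begin{equation}\label{old}
k^{(r)}\geq\mu_1^{(r)},\qquad
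k^{(j)}-k^{(h)}\geq\mu^{(j)}_1+e-1+\sum_{h<t<j}|\mu^{(t)}|\quad(1\leq h<j\leq r).
\end{equation}
For $r\geq2$ they omit the requirement $k^{(1)}\geq\mu^{(1)}_1$, which says that the first new runner is full. It has to be understood, since the statement is false without it (Example \ref{counter}). Once it is included, the cases $h=j-1$ of \eqref{old} imply \eqref{hyp}.

The proof in \cite{Del23} keeps the new runner in a fixed place and compares two runs of the LLT-type algorithm of \cite{Fay10}. This takes two long calculations. One matches the induction operator that crosses the new runner with a product of two operators \cite[\S4.4]{Del23}. The other shows that a long sequence of operators producing $\varnothing^{+k^{(1)}}$ acts on the first component only \cite[\S4.5]{Del23}. We need neither. We start at $k^{(1)}=0$, where $\varnothing^{+0}=\varnothing$, and increase all the $k^{(j)}$ together, one step at a time. Each step swaps two adjacent runners. After each step we add the next $e-1$ ladders of $\mu^{(1)}$, and their residues are exactly those whose operators do not cross the new runner. A short lemma on $U_v(\mathfrak{sl}_2)$ then replaces the subtraction stage of the algorithm. The level one theorem is not assumed; it is the case $r=1$ of the argument.

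The individual tools have earlier sources. The runner swap is of the kind introduced by Scopes \cite{Sco91}, and for $r=1$ it is \cite[Lemma 3.3]{Fay07}. The observation about operators that do not cross the new runner is in \cite{Fay07} and \cite[\S4.4]{Del23}. The $U_v(\mathfrak{sl}_2)$ lemma is due to Kashiwara \cite[\S3]{Kas93}. We include proofs of all three.

Section \ref{sec:basic} fixes the combinatorial notation. Section \ref{sec:fock} states the facts about the Fock space that we quote, and proves Kashiwara's lemma. Section \ref{sec:full} contains the proof of the theorem, and Section \ref{sec:ex} gives examples concerning its hypothesis.

\section{Basic definitions}\label{sec:basic}

Throughout, $e\geq2$ and $r\geq1$ are integers. A \textbf{multicharge} is a tuple $\bm a=(a_1,\dots,a_r)\in\Z^r$.

\subsection{Multipartitions}
An \textbf{$r$-multipartition} is a tuple $\bm\la=(\la^{(1)},\dots,\la^{(r)})$ of partitions. We identify it with its set of \textbf{nodes} $(b,c,j)$, where $b\geq1$ and $1\leq c\leq\la^{(j)}_b$. It is \textbf{$e$-multiregular} if every component is \textbf{$e$-regular}, meaning that no non-zero part occurs $e$ or more times. For multipartitions of the same size, the \textbf{dominance order} $\bm\mu\trianglerighteq\bm\la$ is given by
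\[
\sum_{t<j}|\mu^{(t)}|+\sum_{b\leq p}\mu^{(j)}_b\ \geq\ \sum_{t<j}|\la^{(t)}|+\sum_{b\leq p}\la^{(j)}_b\qquad\text{for all }j,p.
\]
For $r>1$ we put $\bm\la_-=(\la^{(2)},\dots,\la^{(r)})$ and $\bm a_-=(a_2,\dots,a_r)$.

A node is \textbf{addable} or \textbf{removable} if adding it to $\bm\la$, or removing it, gives another multipartition. The node $(b,c,j)$ has \textbf{residue} $a_j+c-b$ modulo $e$, and a node of residue $i$ is an \textbf{$i$-node}. We say that $(b,c,j)$ is \textbf{above} $(b',c',j')$ if $j<j'$, or if $j=j'$ and $b<b'$.

\subsection{$\beta$-numbers and the abacus}
The \textbf{$\beta$-set} of a partition $\la$ with \textbf{charge} $a$ is $B=\{\la_b+a-b\mid b\geq1\}$. It determines both $\la$ and $a$; in particular
\begin{equation}\label{charge}
a=d+|B\cap\Z_{\geq d}|-|\Z_{<d}\setminus B|\qquad\text{for every }d\in\Z.
\end{equation}
In the \textbf{$e$-abacus display}, the position $xe+y$ with $0\leq y<e$ is drawn on \textbf{runner} $y$ at \textbf{level} $x$, and it carries a bead if it belongs to $B$. A multipartition with multicharge $\bm a$ has one display for each component, the $j$th having charge $a_j$.

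Consider the pairs of positions $(p-1,p)$ with $p\equiv i\pmod e$. The addable $i$-nodes correspond to the pairs with a bead only at $p-1$, and the removable $i$-nodes to those with a bead only at $p$. Adding or removing the node moves the bead to the other position of the pair. Within a component, higher nodes correspond to larger $p$.

\section{The Fock space and its canonical basis}\label{sec:fock}

\subsection{The quantum algebra $U_v(\widehat{\mathfrak{sl}}_e)$ and the Fock space}
Our conventions are those of \cite{Fay10,Del23}. Let $\UU=U_v(\widehat{\mathfrak{sl}}_e)$, with the subscripts of $e_i$, $f_i$, $v^{h_i}$ read modulo $e$, and let $f_i^{(m)}=f_i^m/[m]!$. The \textbf{Fock space} $\FF^{\bm a}_e$ is an integrable $\UU$-module with the $r$-multipartitions as a $\Q(v)$-basis of weight vectors. It depends only on $\bm a$ modulo $e$.

The element $v^{h_i}$ multiplies $\bm\la$ by $v^{w}$, where $w$ is the number of addable $i$-nodes of $\bm\la$ minus the number of removable ones. The element $e_i$ removes an $i$-node in all possible ways, each time with a power of $v$ determined by the addable and removable $i$-nodes below it. Finally,
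\begin{equation}\label{action}
f_i^{(m)}\bm\la=\sum_{\bm\xi}v^{N_i(\bm\la,\bm\xi)}\bm\xi,
\end{equation}
where $\bm\xi$ runs over the multipartitions obtained by adding $m$ addable $i$-nodes to $\bm\la$, and
\begin{align*}
N_i(\bm\la,\bm\xi)=\sum_{\mathfrak n\in\bm\xi\setminus\bm\la}\bigl(&\#\{\text{addable $i$-nodes of $\bm\xi$ above $\mathfrak n$}\}\\
&-\#\{\text{removable $i$-nodes of $\bm\la$ above $\mathfrak n$}\}\bigr).
\end{align*}
We write $\la^{(1)}\otimes\bm\la_-$ for $\bm\la$, and extend this notation bilinearly.

The Fock space has a \textbf{bar involution}, which is semilinear for $v\mapsto v^{-1}$, fixes the empty multipartition and commutes with every $e_i$ and $f_i^{(m)}$. We quote four standard results, each concerning a single value of $e$. The first three are also used in \cite{Del23}.

\begin{thm}[{see \cite[\S2]{Fay10}}]\label{canon}
For each multipartition $\bm\mu$ there is a unique bar-invariant vector
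\[
G_e^{\bm a}(\bm\mu)=\sum_{\bm\la}d^{\bm a}_{\bm\la\bm\mu}(v)\,\bm\la
\]
with $d^{\bm a}_{\bm\mu\bm\mu}(v)=1$ and $d^{\bm a}_{\bm\la\bm\mu}(v)\in v\Z[v]$ for $\bm\la\neq\bm\mu$. It is a weight vector, and $d^{\bm a}_{\bm\la\bm\mu}(v)=0$ unless $\bm\mu\trianglerighteq\bm\la$.
\end{thm}

These vectors form the \textbf{canonical basis}. Note that the transition matrix and its inverse have entries in $\Z[v]$ and are unitriangular for the dominance order.

\begin{prop}[{\cite[Corollary 3.2]{Fay10}}]\label{empty}
If $r>1$, then $G^{\bm a}_e(\varnothing\otimes\bm\nu)=\varnothing\otimes G_e^{\bm a_-}(\bm\nu)$ for every $(r-1)$-multipartition $\bm\nu$.
\end{prop}

The $l$th \textbf{ladder} of a partition consists of its nodes $(b,c)$ with $b+(e-1)(c-1)=l$.

\begin{prop}[{\cite[6.3.54, 6.3.55]{JK81}, \cite{LLT96}; see \cite[\S2.4]{Fay10}}]\label{ladder}
Let $\mu$ be an $e$-regular partition whose nodes lie in its first $T$ ladders. Let $m_l$ be the size of its $l$th ladder, and put $i_l=a+1-l$. Then in $\FF_e^{(a)}$ the vector $f_{i_T}^{(m_T)}\cdots f_{i_1}^{(m_1)}\varnothing$ equals $\mu$ plus a linear combination of partitions $\la\triangleleft\mu$.
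\end{prop}

The \textbf{Kashiwara operators} $\tilde e_i$ and $\tilde f_i$ are the linear maps that send a non-zero vector $f_i^{(m)}u$, where $u$ is a weight vector in $\ker e_i$, to $f_i^{(m-1)}u$ and $f_i^{(m+1)}u$ respectively; here $f_i^{(-1)}=0$. Thus $1-\tilde f_i\tilde e_i$ is the projection onto $\ker e_i$ along the image of $f_i$. Let $R\subset\Q(v)$ be the ring of functions with no pole at $0$. Let $L$ be the $R$-span of the multipartitions, which is also the $R$-span of the canonical basis. The last result we quote says that the multipartitions give a crystal basis.

\begin{thm}[{\cite{MM90,JMMO91}}]\label{crystal}
The operators $\tilde e_i$ and $\tilde f_i$ preserve $L$. Modulo $vL$ they send each multipartition $\bm\la$ to a multipartition or to $0$, and $\tilde f_i\tilde e_i\bm\la\equiv\bm\la$ whenever $\tilde e_i\bm\la\not\equiv0$.
\end{thm}

This is an instance of the tensor product rule \cite[Theorem 1]{Kas91}: for a fixed $i$, the Fock space is a direct sum of tensor powers of the two-dimensional $U_v(\mathfrak{sl}_2)$-module, and the multipartitions form the product bases.

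\subsection{Based subspaces}
We call a subspace of $\FF_e^{\bm a}$ \textbf{based} if it is spanned by finitely many canonical basis vectors.

\begin{lem}[Kashiwara]\label{sl2}
Suppose that $M$ is based and stable under every $e_j$. Then, for each $i$, the same is true of $M'=\sum_{m\geq0}f_i^{(m)}M$.
\end{lem}

\begin{proof}
The space $M'$ is finite-dimensional and spanned by weight vectors, and the relation for $[e_j,f_i]$ shows that it is stable under every $e_j$. In particular it is a module for the copy of $U_v(\mathfrak{sl}_2)$ attached to $i$, so $M'=(M'\cap\ker e_i)\oplus f_iM'$.

We show by downward induction on $m\geq0$ that $f_i^mM'$ is based; it is zero for large $m$. Assume that $f_i^{m+1}M'$ is based, and let $\pi$ be the linear map that kills the canonical basis vectors in $f_i^{m+1}M'$ and fixes all the others. Since $f_i^mM'=f_i^mM+f_i^{m+1}M'$, it is enough to show that, for each canonical basis vector $G\in M$, the vector $X=\pi(f_i^{(m)}G)$ is zero or a canonical basis vector.

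The coefficients of $X$ in the canonical basis are bar-invariant Laurent polynomials, because those of $f_i^{(m)}G$ are. Now put $u=G-\tilde f_i\tilde e_iG$. Then $e_iu=0$ and $G-u\in f_iM'$, so
\[
X=\pi(f_i^{(m)}u)=\pi(\tilde f_i^{\,m}u).
\]
By Theorem \ref{crystal}, the coefficients of $X$ therefore lie in $R$ and vanish at $v=0$, except that one of them may take the value $1$. A bar-invariant Laurent polynomial in $R$ is constant, and the claim follows.
\end{proof}

\section{Addition of a full runner}\label{sec:full}

\subsection{The construction}\label{ssec:def}
We recall the definition from \cite[\S4.3]{Del23}. Let $\bm s\in(\Z/e\Z)^r$ and $0\leq d<e$, and let $\bm k\in\Z_{\geq0}^r$ satisfy
\begin{equation}\label{cong}
s_j+k^{(j)}\equiv d\pmod e\qquad\text{for all }j.
\end{equation}
Display $\la^{(j)}$ with a large charge $n_j\equiv s_j\pmod e$, and write $n_j+k^{(j)}=c_je+d$. Just before runner $d$, insert a new runner whose beads occupy the levels less than $c_j$. The resulting $(e+1)$-abacus displays have charges $n_j+c_j$. They represent the multipartition $\bm\la^{+\bm k}$, and their charges modulo $e+1$ form the tuple $\bm s^+$.

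Subtract $c_j$ from all the levels in the $j$th component. This changes no partition and no residue. The charges before and after the insertion become
\[
n_j-c_je=d-k^{(j)}\qquad\text{and}\qquad n_j+c_j-c_j(e+1)=d-k^{(j)}.
\]
So a single multicharge serves for both $e$ and $e+1$, and the new beads are at the negative levels in every component. We restate the construction in this form, now allowing $d$ to be any integer.

\begin{defn}
Let $\bm a\in\Z^r$ and $d\in\Z$. Define $\iota_d\colon\Z\to\Z$ by
\[
\iota_d(xe+y)=x(e+1)+y\qquad(x\in\Z,\ d-e\leq y<d).
\]
Let $\Phi_d\bm\la$ be the multipartition obtained by replacing each $\beta$-set $B$ of $\bm\la$ with
\[
\iota_d(B)\cup\{x(e+1)+d\mid x<0\}.
\]
\end{defn}

The map $\iota_d$ is an increasing bijection onto the integers not congruent to $d$ modulo $e+1$, and it fixes $d-1$. By \eqref{charge} the charges are unchanged. Thus $\Phi_d$ is injective on multipartitions, and we extend it to a linear map $\FF_e^{\bm a}\to\FF^{\bm a}_{e+1}$. In the situation of \eqref{cong}, taking $a_j=d-k^{(j)}$ gives
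\begin{equation}\label{dict}
\FF_e^{\bm a}=\FF_e^{\bm s},\qquad\FF_{e+1}^{\bm a}=\FF_{e+1}^{\bm s^+},\qquad\Phi_d\bm\la=\bm\la^{+\bm k}.
\end{equation}
We call $\bm\la$ \textbf{$d$-bounded} if all its $\beta$-sets are contained in $\Z_{<d}$.

\subsection{Induction operators and the new runner}
As in \cite{Del23}, we write $\mathfrak F_i$ for the generator $f_i$ of $U_v(\widehat{\mathfrak{sl}}_{e+1})$. Its subscript, and the residues of the nodes of $\Phi_d\bm\la$, are read modulo $e+1$.

\begin{lem}\label{commute}
If $d-e<i<d$, then $\Phi_df_i^{(m)}=\mathfrak F_i^{(m)}\Phi_d$ for all $m\geq0$.
\end{lem}

\begin{proof}
The map $\iota_d$ takes the pair $(xe+i-1,\,xe+i)$ to $(x(e+1)+i-1,\,x(e+1)+i)$. So it matches the addable and removable $i$-nodes of $\bm\la$ with those of $\Phi_d\bm\la$, in the same order, and \eqref{action} gives the result.
\end{proof}

\begin{lem}\label{swap}
If $\bm\la$ is $d$-bounded, then $\Phi_d\bm\la$ has no removable $(d+1)$-nodes, and
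\[
\Phi_{d+1}\bm\la=\mathfrak F_{d+1}^{(m)}\Phi_d\bm\la,
\]
where $m$ is the number of addable $(d+1)$-nodes of $\Phi_d\bm\la$.
\end{lem}

\begin{proof}
Put $p_x=x(e+1)+d$. The maps $\iota_d$ and $\iota_{d+1}$ differ only at the positions $xe+d$, which they send to $p_x+1$ and $p_x$ respectively. The new beads are at $p_x$ for $\Phi_d$ and at $p_x+1$ for $\Phi_{d+1}$, with $x<0$ in both cases. Hence $\Phi_{d+1}\bm\la$ is obtained from $\Phi_d\bm\la$ by exchanging the contents of $p_x$ and $p_x+1$, for all $x$ and in all components.

In $\Phi_d\bm\la$, position $p_x$ carries a bead if $x<0$. If $x\geq0$, then $p_x$ and $p_x+1$ are both empty, since $\bm\la$ is $d$-bounded. So there is no removable $(d+1)$-node, and the exchange adds all the addable ones. The sum \eqref{action} then has one term, and its exponent is $0$.
\end{proof}

\subsection{Proof of the theorem}

\begin{defn}
A subspace $M\subseteq\FF_e^{\bm a}$ is \textbf{$d$-admissible} if
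\begin{enumerate}
\item[(A1)] $M$ is based and stable under every $e_j$;
\item[(A2)] every vector of $M$ is a linear combination of $d$-bounded multipartitions;
\item[(A3)] $\Phi_dG$ is bar-invariant for every canonical basis vector $G\in M$.
\end{enumerate}
\end{defn}

Since $\Phi_d$ is injective on multipartitions, the uniqueness in Theorem \ref{canon} shows that (A3) is equivalent to
\begin{equation}\label{goal}
\Phi_dG_e^{\bm a}(\bm\nu)=G_{e+1}^{\bm a}(\Phi_d\bm\nu)\qquad\text{whenever }G_e^{\bm a}(\bm\nu)\in M.
\end{equation}

\begin{prop}\label{moves}\leavevmode
\begin{enumerate}
\item If $r>1$ and $M\subseteq\FF_e^{\bm a_-}$ is $a_1$-admissible, then so is $\varnothing\otimes M\subseteq\FF_e^{\bm a}$. If $r=1$, the span of $\varnothing$ is $a_1$-admissible.
\item If $M$ is $d$-admissible, then it is $(d+1)$-admissible.
\item If $M$ is $d$-admissible and $i\not\equiv d\pmod e$, then $M'=\sum_{m\geq0}f_i^{(m)}M$ is $d$-admissible.
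\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\beta$-set of $\varnothing$ with charge $a_1$ is $\Z_{<a_1}$, which $\Phi_{a_1}$ leaves unchanged. This settles the case $r=1$. For $r>1$ it gives (A2) and the identity $\Phi_{a_1}(\varnothing\otimes z)=\varnothing\otimes\Phi_{a_1}z$. Also $e_j(\varnothing\otimes z)=\varnothing\otimes e_jz$. Now (A1) and \eqref{goal} follow from Proposition \ref{empty}, applied for $e$ and for $e+1$.

(2) Only (A3) needs proof. Let $G\in M$ be a canonical basis vector. By \eqref{goal}, $\Phi_dG$ is a weight vector, on which $v^{h_{d+1}}$ acts as $v^m$, say. For every $\bm\la$ occurring in $G$, Lemma \ref{swap} shows that $\Phi_d\bm\la$ has no removable $(d+1)$-nodes, and hence exactly $m$ addable ones. So $\Phi_{d+1}G=\mathfrak F_{d+1}^{(m)}\Phi_dG$, which is bar-invariant.

(3) Condition (A1) is Lemma \ref{sl2}, and (A2) holds because $f_i$ never moves a bead from position $d-1$ to position $d$. For (A3) we may take $d-e<i<d$. The space $M'$ is spanned by the bar-invariant vectors $f_i^{(m)}G$, with $G$ a canonical basis vector in $M$. By Lemma \ref{commute} their images are $\mathfrak F_i^{(m)}\Phi_dG$, and these are bar-invariant too. Hence $\Phi_d$ commutes with the bar involutions on all of $M'$.
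\end{proof}

\begin{thm}\label{main}
Let $\bm\mu$ be an $e$-multiregular $r$-multipartition, and suppose that $\bm s$ and $\bm k$ satisfy \eqref{cong} and \eqref{hyp}. Then, with $^{+\bm k}$ extended linearly,
\[
G^{\bm s^+}_{e+1}(\bm\mu^{+\bm k})=G_e^{\bm s}(\bm\mu)^{+\bm k}.
\]
\end{thm}

\begin{proof}
Put $a_j=d-k^{(j)}$ for $0\leq j\leq r$, so that $a_0=d$. By \eqref{dict} and \eqref{goal}, the theorem follows from this claim, which we prove by induction on $r$.

\smallskip
\emph{If $a_0,\dots,a_r$ are integers with $a_j+\mu_1^{(j)}\leq a_{j-1}$ for $1\leq j\leq r$, and $\bm a=(a_1,\dots,a_r)$, then $G_e^{\bm a}(\bm\mu)$ lies in an $a_0$-admissible subspace.}
\smallskip

Let $G_0=\varnothing\otimes G_e^{\bm a_-}(\bm\mu_-)$; here and below the second factor is omitted if $r=1$. By Proposition \ref{moves}(1), together with the induction hypothesis if $r>1$, the vector $G_0$ lies in an $a_1$-admissible subspace.

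Put $w=\mu_1^{(1)}$. As $\mu^{(1)}$ is $e$-regular, each of its nodes $(b,c)$ has $b\leq(e-1)(w-c+1)$, and so lies in one of the first $T=(e-1)w$ ladders. Let $\mathfrak f=f_{i_T}^{(m_T)}\cdots f_{i_1}^{(m_1)}$ be the operator of Proposition \ref{ladder} for $\mu^{(1)}$ and the charge $a_1$. Divide its factors, from the right, into $w$ consecutive groups of $e-1$. In the $t$th group we have $l=(e-1)(t-1)+b$ with $1\leq b\leq e-1$, and therefore
\[
i_l=a_1+1-l\equiv a_1+t-b\not\equiv a_1+t\pmod e.
\]
By Proposition \ref{moves}(2) and (3), the $t$th group thus maps any $(a_1+t-1)$-admissible subspace into an $(a_1+t)$-admissible one. It follows that $\mathfrak fG_0$ lies in an $(a_1+w)$-admissible subspace $M$. Since $a_1+w\leq a_0$, part (2) shows that $M$ is $a_0$-admissible.

Finally, by \eqref{action}, $\mathfrak fG_0$ equals $(\mathfrak f\varnothing)\otimes G_e^{\bm a_-}(\bm\mu_-)$ plus a combination of multipartitions $\bm\la$ with $|\la^{(1)}|<|\mu^{(1)}|$. By Proposition \ref{ladder} and Theorem \ref{canon}, it therefore contains $\bm\mu$ with coefficient $1$, and contains no $\bm\la\triangleright\bm\mu$. By unitriangularity, $G_e^{\bm a}(\bm\mu)$ has coefficient $1$ when $\mathfrak fG_0$ is expanded in the canonical basis. As $M$ is based, $G_e^{\bm a}(\bm\mu)\in M$.
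\end{proof}

\begin{rmk}
Condition \eqref{hyp} need not pass from $\bm\mu$ to the multipartitions it dominates. This is why we work with based subspaces and do not use induction on the dominance order. The subspaces constructed in the proof are quantum versions of the generalised Demazure modules of \cite{LLM02}.
\end{rmk}

\section{Examples on the lengths of the runners}\label{sec:ex}

In this section $e=r=2$. The first example satisfies \eqref{hyp} but not \eqref{old}.

\begin{exe}
Take $\bm s=(0,1)$, $\bm k=(1,2)$ and $\bm\mu=((1),(1))$, so that $d=1$ and $\bm s^+=(0,2)$. Then
\begin{align*}
G_2^{\bm s}(\bm\mu)&=f_0f_1(\varnothing,\varnothing)=((1),(1))+v(\varnothing,(2))+v^2(\varnothing,(1^2)),\\
G_3^{\bm s^+}(\bm\mu^{+\bm k})&=\mathfrak F_0\mathfrak F_1\mathfrak F_2(\varnothing,\varnothing)=((1),(1^2))+v(\varnothing,(2,1))+v^2(\varnothing,(1^3)),
\end{align*}
and $^{+\bm k}$ takes the first line to the second, term by term.
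\end{exe}

The second example shows that \eqref{old} is not sufficient without a lower bound on $k^{(1)}$.

\begin{exe}\label{counter}
Take $\bm s=(0,0)$, $\bm k=(0,2)$ and $\bm\mu=((1),\varnothing)$. Then \eqref{old} holds, but $k^{(1)}<\mu_1^{(1)}$. Here $d=0$, $\bm s^+=(0,1)$ and $G_2^{\bm s}(\bm\mu)=f_0(\varnothing,\varnothing)=((1),\varnothing)+v(\varnothing,(1))$. Hence
\[
G_2^{\bm s}(\bm\mu)^{+\bm k}=((2),\varnothing)+v(\varnothing,(1^2)),
\]
whereas
\[
G_3^{\bm s^+}(\bm\mu^{+\bm k})=\mathfrak F_1\mathfrak F_0(\varnothing,\varnothing)=((2),\varnothing)+v((1),(1)).
\]
\end{exe}

\end{document}
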